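\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ch}{{\mathrm{ch}}}
\newcommand{\pos}{{\mathrm{pos}}}
\newcommand{\sel}{{\mathrm{sel}}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\Exp}{{\sf E}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\begin{center}{\Large Sparse random graphs in first order logic:\\ a definable order and the alternation hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{center}
{\bf Abstract}
\end{center}

Let $\alpha\in(0,1)$. We prove that some first order formula without parameters asymptotically almost surely defines a linear order on all vertices of $G(n,n^{-\alpha})$ if and only if $\alpha$ is rational. Hence, for rational $\alpha$, least fixed point logic captures polynomial time almost everywhere, and circuits of constant depth and polynomial size test whether $G(n,n^{-\alpha})$ is isomorphic to any given graph. Using the order, we prove that the quantifier alternation hierarchy is strict on these random graphs. For every $d$, there is a sentence with $d+O(1)$ alternations that agrees with each sentence having at most $d$ alternations with probability $1/2+o(1)$.

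\section{Previous results on definability in random graphs}
\label{previous}

Unless another logic is named, a formula is a first order formula built from adjacency $\sim$ and equality. The random graph $G(n,p)$ has vertex set $[n]=\{1,\ldots,n\}$ and contains each edge independently with probability $p$. An event holds {\it a.a.s.} if its probability tends to $1$. Two formulas are {\it a.a.s. equivalent} if a.a.s. they hold for the same tuples of vertices. When all negations in $\phi$ are moved to the atoms, the largest number of changes between $\exists$ and $\forall$ along a chain of nested quantifiers is the {\it number of alternations} $\ch(\phi)$.

On the class of all finite graphs, the hierarchy of formulas by their number of alternations is strict (A.~Chandra and D.~Harel~\cite{CH}). For constant $p$, on the other hand, every formula is a.a.s. equivalent to a quantifier-free one~\cite{Fagin,Glebskii}. The same is true for least fixed point logic~\cite{BGK}, so even this logic defines no order on $G(n,1/2)$. In 1996~\cite{HKL}, L.~Hella, Ph.~Kolaitis and K.~Luosto began a systematic comparison of logics almost everywhere. Definable orders are central to this subject, because the standard logics capture complexity classes on ordered structures.

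In 1988~\cite{SS}, S.~Shelah and J.~Spencer proved the zero-one law for $G(n,n^{-\alpha})$ with irrational $\alpha$. In 1997~\cite{BS}, J.~Baldwin and S.~Shelah described the definable relations of these graphs.

\begin{theorem}[\cite{BS,SS}]
Let $\alpha\in(0,1)$ be irrational and $p=n^{-\alpha}$. The a.a.s. true sentences form a complete and stable theory. Every formula is a.a.s. equivalent to a Boolean combination of existential formulas.
\label{irrational}
\end{theorem}

For rational $\alpha\in(0,1)$, one can interpret second order logic on certain sets of polylogarithmic size, and the convergence law fails~\cite{LS,SS,Strange}. The earlier result closest to ours is due to J.H.~Kim, O.~Pikhurko, J.~Spencer and O.~Verbitsky~\cite{KPSV}. In 2005, they showed that a.a.s. $G(n,n^{-1/4})$ is described up to isomorphism by a sentence of quantifier depth $O(\log^*n)$. This sentence depends on the graph. For irrational $\alpha$, stronger logics were studied by S.~Shelah~\cite{Shelah} and by M.~Golshani, M.~Mirabi and S.~Shelah~\cite{GMS}, who disproved convergence laws for least fixed point logic and for a path logic.

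These results leave two basic questions open for rational $\alpha$.
\begin{enumerate}
\item Is there one formula, with no parameters, that a.a.s. orders all vertices of $G(n,n^{-\alpha})$?
\item Is there a number $d$ such that every formula, or at least every sentence, is a.a.s. equivalent to one with at most $d$ alternations?
\end{enumerate}

We settle both for every rational $\alpha\in(0,1)$. The first answer is positive (Theorem~\ref{order} in Section~\ref{S_order}). The second is negative, and a constant number of additional alternations already gives an unpredictable sentence (Theorem~\ref{hierarchy} in Section~\ref{S_hierarchy}). This is an analogue for unordered graphs of the average-case depth hierarchy for circuits~\cite{RST}. Section~\ref{S_ext} contains the probabilistic statements, and Section~\ref{S_logic} contains the logical ones.

Two ideas in the proofs are known. Coding relations on a small set by extensions with a constant expected count is due to Shelah and Spencer~\cite{SS}. Telling vertices apart by the hypergraphs that they code goes back to~\cite{KPSV}.

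\section{Critical extension statements}
\label{S_ext}

Unless stated otherwise, $\alpha=a/b$ with integers $0<a<b$, $p=\Theta(n^{-\alpha})$, $G=G(n,p)$, and $n$ is large. Subgraphs need not be induced. Set
$$
L=\ln n,\qquad K=\lceil L/(\ln L)^2\rceil,\qquad T=\lceil L/(\ln L)^4\rceil .
$$
We will often use that $L^{O(K)}=n^{o(1)}$ and $T\ln T=o(K)$. For a set $Q$ of vertices of a graph, $\partial Q$ is the number of edges with at least one end in $Q$.

\subsection{Crowns}

Fix an integer $t\geq3$ and put $\sigma=(b-a)/a$, $v=at$, $r=(b-a)t$. Take a cycle of length $v$ and attach $\lfloor i\sigma\rfloor-\lfloor(i-1)\sigma\rfloor$ new leaves to its $i$-th vertex. We call any copy of this graph a {\it crown}, and the vertex set of its cycle the {\it core}. A crown has $r$ leaves and $v+r=v/\alpha$ edges, and each edge meets the core.

\begin{lemma}
{\rm(a)} Let $Q$ be a nonempty proper subset of the core $C$ of a crown. Then $\alpha\,\partial Q\geq|Q|+1/b$, and at most $(|Q|-1/b)/\alpha$ edges avoid $C\setminus Q$.

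{\rm(b)} Let two distinct crowns have intersecting cores $C_1,C_2$, and let neither core contain a leaf of the other crown. Then, in their union, $\alpha\,\partial Q\geq|Q|+1/b$ for every nonempty $Q\subseteq C_1\cup C_2$.
\label{crown}
\end{lemma}

{\it Proof.} (a) Split $Q$ into maximal arcs of the cycle. An arc with $\ell$ vertices spans $\ell-1$ edges of the cycle. Since $v\sigma$ is an integer, it carries $\lfloor(i+\ell)\sigma\rfloor-\lfloor i\sigma\rfloor<\ell\sigma+1$ leaves for some $i$. So fewer than $|Q|(1+\sigma)=|Q|/\alpha$ edges avoid $C\setminus Q$. As $\alpha$ is a multiple of $1/b$, the second claim follows. The first claim is the second one applied to $C\setminus Q$.

(b) Put $Q_1=Q\cap C_1$ and $Q_2=Q\setminus C_1$. The first crown has at least $|Q_1|/\alpha$ edges meeting $Q_1$. The second has at least $|Q_2|/\alpha$ edges meeting $Q_2$, and none of these belongs to the first. Note that $Q_2\neq C_2$. So (a) gives the additional $1/b$ unless $Q=C_1$. In that case we need one edge of the second crown that meets $C_1$ and is not in the first crown. If $C_2\neq C_1$, take a cycle edge from $C_1\cap C_2$ to $C_2\setminus C_1$. If $C_2=C_1$, take any edge that is not in the first crown. $\Box$\\

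A crown is {\it over} a set $S$ if $S$ is its set of leaves. Let $Z(S)$ be the number of crowns over $S$ in $G$. In the complete graph there are $\kappa(n-r)\cdots(n-r-v+1)$ crowns over an $r$-set, where $\kappa>0$ is a constant. Put
$$
\mu=\kappa n^vp^{v+r}=\Theta(1).
$$

\subsection{Counting extensions}

We need the inequality of J.H.~Kim and V.~Vu~\cite{KV} with its explicit dependence on the degree; see~\cite[Theorem 7.8.1]{AS}. Let $\eta_1,\ldots,\eta_N$ be independent indicator variables. Let $\Phi=\sum_{J}w_J\prod_{i\in J}\eta_i$, where $w_J\geq0$ and $|J|\leq k$. For $A\subseteq[N]$, put $\Phi_A=\sum_{J\supseteq A}w_J\prod_{i\in J\setminus A}\eta_i$.

\begin{theorem}[\cite{KV}]
Let $E'=\max_{A\neq\varnothing}\Exp\Phi_A$ and $E=\max\{E',\Exp\Phi\}$. For every $x>1$,
$$
\Prob\left(|\Phi-\Exp\Phi|>8^k\sqrt{k!\,EE'}\,x^k\right)\leq 2e^{2-x}N^{k-1}.
$$
\label{KimVu}
\end{theorem}

\begin{lemma}
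Let $F$ be a fixed graph, some of whose vertices are declared roots. Let $\gamma\geq0$ be the maximum of $|Q|-\alpha\,\partial Q$ over all sets $Q$ of non-roots. Then a.a.s., for any prescribed images of the roots, $F$ has at most $n^{\gamma}L^{O(1)}$ embeddings into $G$.
\label{upper}
\end{lemma}

{\it Proof.} Delete the edges between roots, fix the images of the roots, and let $\Phi$ count the embeddings. Consider an embedding into the complete graph whose image contains a set $A$ of edges. Let $Q$ be the set of non-roots whose images are not covered by $A$. There are $O(n^{|Q|})$ such embeddings for a given $Q$, and each has at least $\partial Q$ edges outside $A$. So $E=O(n^\gamma)$. Apply Theorem~\ref{KimVu} with $x=L^2$ and take the union bound over the images of the roots. $\Box$

\subsection{A uniform Poisson law}

Let $\cS$ be a family of $(r-1)$-sets of vertices with union $W$. For $z\notin W$ and $S\in\cS$, write $Z_S(z)=Z(S\cup\{z\})$. Call $z$ {\it regular} if the cores of all crowns over the sets $S\cup\{z\}$, $S\in\cS$, are disjoint from $W$ and from each other.

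\begin{lemma}
For every fixed $t\geq3$, a.a.s. $G$ has the following properties.
\begin{itemize}
\item[{\rm G1}] For every $(r-1)$-set $S$ and every vertex $x$, there are at most $n^{1-1/(2b)}$ vertices $z$ such that $x$ lies in the core of a crown over $S\cup\{z\}$.
\item[{\rm G2}] For every $\cS$ with $|\cS|\leq T$, at most $n^{1-1/(2b)}$ vertices $z\notin W$ are not regular.
\item[{\rm G3}] For every $\cS$ with $|\cS|\leq T$ and a uniformly random $z\notin W$, the vector $(Z_S(z))_{S\in\cS}$ is within total variation distance $e^{-K}$ of a vector of independent Poisson variables with mean $\mu$.
\end{itemize}
\label{Poisson}
\end{lemma}

{\it Proof.} {\bf Exceptional vertices.} Consider a crown over $S\cup\{z\}$ with $x$ in the core, and declare $S\cup\{x\}$ the set of roots. By Lemma~\ref{crown}(a), a set $Q$ of non-roots that meets the core has $|Q|-\alpha\,\partial Q\leq1-1/b$. The same bound holds for $Q=\{z\}$, because $z$ lies in an edge. By Lemma~\ref{upper}, a.a.s. each pair $(S,x)$ admits at most $n^{1-1/b}L^{O(1)}$ vertices $z$. This gives G1.

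Next, consider two distinct crowns over $S\cup\{z\}$ and $S'\cup\{z\}$ (possibly $S=S'$) whose cores intersect and avoid $S\cup S'$. Declare $S\cup S'$ the set of roots of their union. There are finitely many such rooted graphs, and Lemma~\ref{crown}(b) gives $\gamma\leq1-1/b$ for each. Summing over the $O(T^2)$ choices of $S,S'\in\cS$ and of $S\in\cS$, $x\in W$, we get G2.

Finally, a crown rooted in its leaves has $\gamma=0$. So a.a.s. $Z(S)\leq L^{O(1)}$ for all $r$-sets $S$.

{\bf Binomial moments.} For a vector $j=(j_S)_{S\in\cS}$ of non-negative integers, put $|j|=\sum j_S$ and $w_j=\prod\mu^{j_S}/j_S!$. Let $1\leq|j|\leq2K$. Let $N_j(z)$ be the number of collections that consist of $j_S$ crowns over $S\cup\{z\}$ for each $S$, with all cores disjoint from $W$ and from each other. The crowns in a collection are edge-disjoint. So $\Phi=\sum_{z\notin W}N_j(z)$ is a polynomial of degree $(v+r)|j|=O(K)$, and
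$$
\Exp\Phi=nw_j\left(1+O(L^2/n)\right)\leq n^{1+o(1)}.
$$

Let $A$ be a nonempty set of edges of some collection, and let $I$ be the set of their ends outside $W$. We claim that $|I|-\alpha|A|\geq1/b$. By Lemma~\ref{crown}(a), a crown with core $C$ contains at most $|I\cap C|/\alpha$ edges of $A$. This proves the claim if $z\in I$. Otherwise, take a core $C$ that meets $I$. If $C\not\subseteq I$, the same lemma gives the gain $1/b$. If $C\subseteq I$, we gain $\alpha\geq1/b$, since the edge of this crown at $z$ is not in $A$.

In the complete graph, at most $n^{1+v|j|-|I|}L^{O(K)}$ choices of $z$ and a collection cover $I$. Each contributes at most $p^{(v+r)|j|-|A|}$ to $\Exp\Phi_A$. Hence $E'\leq n^{1-1/b+o(1)}$. Apply Theorem~\ref{KimVu} with $x=L^3$. As there are $e^{O(L^2)}$ pairs $(\cS,j)$, a.a.s. all of them satisfy $|\Phi-\Exp\Phi|\leq n^{1-1/(2b)+o(1)}$.

Fix a graph with all the properties obtained so far. From now on, $\Exp_z$ and $\Prob_z$ refer to the random vertex $z$. For regular $z$ we have $N_j(z)=\prod\binom{Z_S(z)}{j_S}$. For every $z$ we have $N_j(z)\leq L^{O(K)}$. By G2,
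\begin{equation}
\Exp_z\left[\mathbf{1}_{\rm reg}\prod_{S\in\cS}\binom{Z_S}{j_S}\right]=w_j+O\left(n^{-1/(3b)}\right)\quad\text{for all }|j|\leq2K,
\label{moments}
\end{equation}
where $\mathbf{1}_{\rm reg}$ is the indicator of regularity.

{\bf Inclusion--exclusion.} Let $s=|\cS|$, and let $k=(k_S)$ have $|k|\leq K$. For $0\leq i\leq K$, put
$$
M_i=\Exp_z\left[\mathbf{1}_{\rm reg}\binom{\sum_S(Z_S-k_S)}{i}\prod_{S}\binom{Z_S}{k_S}\right],
$$
where the expression in brackets is $0$ if $Z_S<k_S$ for some $S$. By Vandermonde's identity and~(\ref{moments}),
\begin{align*}
M_i&=\sum_{|l|=i}\Exp_z\left[\mathbf{1}_{\rm reg}\prod_S\binom{k_S+l_S}{k_S}\binom{Z_S}{k_S+l_S}\right]\\
&=w_k\frac{(s\mu)^i}{i!}+O\left(n^{-1/(4b)}\right).
\end{align*}
Here we used that there are at most $T^K$ terms, with coefficients at most $4^K$.

By the Bonferroni inequalities, the probability that $z$ is regular and $(Z_S)=k$ differs from $\sum_{i<K}(-1)^iM_i$ by at most $M_K$. Put $\delta=(T\mu)^K/K!$. Since $T=o(K)$, we have $\delta\leq e^{-3K}$. Taylor's formula for $e^{-s\mu}$ gives
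$$
\Prob_z\left((Z_S)=k\right)\geq w_ke^{-s\mu}-2\delta w_k-O\left(Kn^{-1/(4b)}\right).
$$
The first term on the right is the Poisson probability of $k$. There are $n^{o(1)}$ vectors with $|k|\leq K$, and $\sum_kw_k\leq e^{T\mu}$. The remaining vectors have total Poisson probability at most $\delta$. So the total variation distance is at most $\delta+2\delta e^{T\mu}+n^{-1/(5b)}\leq e^{-K}$. $\Box$

\subsection{Bouquets}

An {\it $m$-bouquet} over an $r$-set $U$ is a union of $m$ crowns over $U$ with disjoint cores. A bouquet in $G$ is {\it full} if $G$ has no other crown over $U$. The next lemma lets us treat a suitable full bouquet as if it were placed at random.

\begin{lemma}
Let $1\leq m\leq T$ and $N=\binom nr\mu^m/m!$.

{\rm(a)} A graph with the properties {\rm G2} and {\rm G3} contains at least $e^{-\mu}N/2$ full $m$-bouquets.

{\rm(b)} Let $B$ be a uniformly random $m$-bouquet in the complete graph, independent of $G$. Suppose that the pair $(G\cup B,B)$ a.a.s. has a property $\mathcal{Q}$. Then a.a.s. $G$ contains a full $m$-bouquet $B'$ such that $(G,B')$ has $\mathcal{Q}$.
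\label{bouquet}
\end{lemma}

{\it Proof.} (a) Put $\pi=e^{-\mu}\mu^m/m!$. Then $\pi\geq e^{-o(K)}$. Apply G2 and G3 to $\cS=\{S\}$. For each $(r-1)$-set $S$, at least a $\pi/2$ fraction of the vertices $z\notin S$ are regular and have $Z_S(z)=m$. So at least a $\pi/2$ fraction of all $r$-sets carry a full $m$-bouquet.

(b) Conditioned on containing a given bouquet $B'$, the graph $G$ is distributed as $G\cup B'$. The expected number of $m$-bouquets in $G$ is at most $N$. Hence the expected number of those for which $\mathcal{Q}$ fails is $o(N)$. It remains to combine Markov's inequality with (a). $\Box$

\section{Logical preliminaries}
\label{S_logic}

\subsection{Quantifiers over relations}

From now on, crowns have $t=7$, so $r\geq7$. Let $R(x_1,\ldots,x_r)$ say that the vertices $x_i$ are distinct and that there is a crown over $\{x_1,\ldots,x_r\}$. We also apply $R$ to sets. For an $r$-set $U$, let $X(U)$ be the union of the cores of all crowns over $U$. Both $R$ and the relation $x\in X(U)$ are expressed by existential formulas.

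Suppose that $G$ has G3. Let $i<r$ and $|Y|\leq L$, and let $\mathcal{T}$ be a family of at most $T$ subsets of $Y$ of size $i$. Then, for every $A\subseteq\mathcal{T}$, there is an $(r-i)$-set $P$ disjoint from $Y$ such that
\begin{equation}
A=\{\tau\in\mathcal{T}:\ R(\tau\cup P)\}.
\label{coding}
\end{equation}
Indeed, fix any $r-i-1$ vertices of $P$ outside $Y$. The required pattern has Poisson probability $e^{-O(T)}$, so G3 leaves $n^{1-o(1)}$ choices for the last vertex. When~(\ref{coding}) holds, we say that $P$ {\it codes} $A$.

Call an $r$-set $U$ {\it small} if every family of $4$-subsets of $X(U)$ is coded by an $(r-4)$-set disjoint from $X(U)$. Here $\mathcal{T}$ consists of all $4$-subsets of $X(U)$. Smallness is a first order property: the empty family is coded, and adding one $4$-set to a coded family gives a coded family.

\begin{lemma}
There is a formula $\rho(x,y;\bar u,\bar u',\bar w)$ such that the following holds in every graph with the properties {\rm G2} and {\rm G3}.

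{\rm(a)} If $|X(U)|^4\leq T$, then $U$ is small. If $U$ is small, then $|X(U)|=O(L^{1/4})$.

{\rm(b)} Let $\bar u,\bar u'$ list small sets $U,U'$. Every binary relation on $X(U)\cup X(U')$ is defined by $\rho$ for some tuple of vertices $\bar w$.
\label{relations}
\end{lemma}

{\it Proof.} (a) The first claim follows from~(\ref{coding}). The second follows from $2^{\binom{|X(U)|}{4}}\leq n^r$.

(b) Let $Y=X(U)\cup X(U')$. By Lemma~\ref{bouquet}(a), there is a full $(|Y|^2+|Y|+1)$-bouquet over some set $U''$. The set $Y'=X(U'')\setminus Y$ satisfies $|Y|^2\leq|Y'|=O(L^{1/2})$. Assign distinct vertices $z_{xy}\in Y'$ to the pairs $(x,y)$ of the given relation. There are $O(L^{3/4})\leq T$ pairs with one vertex in $Y$ and the other in $Y'$. Among these, let $P_1$ code the pairs $\{x,z_{xy}\}$, and let $P_2$ code the pairs $\{y,z_{xy}\}$. Then the relation is defined by
$$
x,y\in Y\ \wedge\ \exists z\in X(U'')\setminus Y\ \left[R(\{x,z\}\cup P_1)\wedge R(\{y,z\}\cup P_2)\right].
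$$
The tuple $\bar w$ lists $U''$, $P_1$ and $P_2$. $\Box$\\

In particular, a formula can compare the sizes of a definable subset of $X(U)$ and a definable subset of $X(U')$, by asserting that an injection exists.

\subsection{Alternations and deletion of edges}

Let $\Sigma_k$ (respectively $\Pi_k$) be the class of formulas equivalent to a prenex formula with $k$ blocks of quantifiers, possibly empty, of which the first is existential (universal). Both classes are closed under $\wedge$ and $\vee$. A formula that starts with a quantifier has a prenex form with the same number of alternations (see, e.g.,~\cite[Lemma 3]{MZ}). So every formula with $\ch\leq d$ lies in $\Sigma_{d+2}\cap\Pi_{d+2}$.

Our circuits take the edge indicators and their negations as inputs, and have AND and OR gates of unbounded fan-in. Once its free variables are fixed, a formula with $\ch\leq d$ is computed by a circuit of depth at most $d+4$ and size $n^{O(1)}$. The {\it average sensitivity} of a Boolean function is the expected number of coordinates of a uniformly random input whose change alters the value.

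\begin{theorem}[R.~Boppana~\cite{Boppana}]
For fixed $k$, a circuit of depth $k$ and size $s$ has average sensitivity $O((\log s)^{k-1})$.
\label{sensitivity}
\end{theorem}

\begin{lemma}
Let $0<\varepsilon\leq1/2$ and $G^+=G(n,p/(1-\varepsilon))$. Obtain $G=G(n,p)$ from $G^+$ by deleting each edge independently with probability $\varepsilon$. If $F$ is computed by a circuit of fixed depth $k$ and size $n^{O(1)}$, then
$$
\Prob(F(G)\neq F(G^+))=O(\varepsilon L^{k-1}).
$$
\label{noise}
\end{lemma}

{\it Proof.} Give the pairs of vertices independent uniform labels in $[0,1]$, and let $G_q$ consist of the pairs with labels at most $q$. We may take $G=G_p$ and $G^+=G_{p/(1-\varepsilon)}$. Let $I(q)$ be the expected number of pairs whose change alters $F(G_q)$. For a given pair, this event is independent of its label.

Given $G_{2q}$, the graph $G_q$ is a uniformly random spanning subgraph of it. So $2qI(q)$ is the expected average sensitivity of $F$ restricted to the spanning subgraphs of $G_{2q}$. By Theorem~\ref{sensitivity}, $I(q)=O(L^{k-1}/q)$. Therefore, as $q$ grows from $p$ to $p/(1-\varepsilon)$, the expected number of changes of $F(G_q)$ is
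$$
\int_p^{p/(1-\varepsilon)}I(q)\,dq=O(\varepsilon L^{k-1}).\quad\Box
$$

\section{A linear order without parameters}
\label{S_order}

The following theorem answers the first question of Section~\ref{previous}.

\begin{theorem}
Let $\alpha\in(0,1)$ be rational. There is a formula $\lambda(y,y')$ with no other free variables such that, for every $p=\Theta(n^{-\alpha})$, a.a.s. $\lambda$ defines a linear order on the vertices of $G(n,p)$.

If $\alpha\in(0,1)$ is irrational, then every formula a.a.s. fails to define a linear order on $G(n,n^{-\alpha})$, even with parameters.
\label{order}
\end{theorem}

{\it Proof.} Let $\alpha$ be irrational. If the second claim fails for some formula, then, by completeness, the theory in Theorem~\ref{irrational} says that this formula defines a linear order for some parameters. The models of the theory are infinite, so this contradicts stability.

For rational $\alpha$, the proof has three parts. We first give names to the vertices, depending on a tuple of parameters. Then we find parameters for which all names differ. Finally, we remove the parameters.

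\subsection{Frames and names}
\label{names}

A {\it frame} is a small set $U$ together with a linear order on $X=X(U)$. By Lemma~\ref{relations} with $U'=U$, a.a.s. all frames are represented by tuples of vertices of a fixed length, and the representing tuples form a definable set. Let $\pos(x)\in\mathbb{N}$ be the position of $x\in X$ in the order. In a given frame, the {\it first} and the {\it second name} of a vertex $y$ are
\begin{align*}
\nu_1(y)&=\{(\pos(x_1),\ldots,\pos(x_{r-1})):\ x_i\in X,\ R(x_1,\ldots,x_{r-1},y)\},\\
\nu_2(y)&=\{(\nu_1(z_1),\ldots,\nu_1(z_{r-1})):\ z_i\in[n],\ R(z_1,\ldots,z_{r-1},y)\}.
\end{align*}
The {\it diagram} of the frame is the set
$$
\{(\nu_2(y),\nu_2(y')):\ y=y'\text{ or }y\sim y'\}.
$$
A frame is {\it separating} if $\nu_2$ is injective. If separating frames of two graphs have equal diagrams, then matching the vertices with equal second names is an isomorphism.

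Names and diagrams are built from positive integers by taking tuples and finite sets. Order tuples lexicographically. For finite subsets of a linearly ordered set, put $A<A'$ if the least element of their symmetric difference lies in $A'$. This defines linear orders on first names, on second names and on diagrams, which do not depend on the frame.

These comparisons are first order, even between two different frames. To compare $\pos(x)$ in one frame with $\pos(x')$ in another, compare the sizes of the sets of predecessors by Lemma~\ref{relations}. Now suppose that objects of some kind are represented by tuples of vertices, and that their order is definable. Then the lexicographic order on tuples of these objects is definable. So is the order on uniformly definable sets of them: $A<A'$ says that some element of $A'$ equals no element of $A$, and that every smaller element of either set equals an element of the other. Applying this observation three times, we reach first names, second names and diagrams. In particular, being separating is a first order property of a frame.

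\subsection{Existence of a separating frame}

Put
\begin{equation}
m=\lfloor T^{1/4}/v\rfloor,\qquad M=vm=L^{1/4-o(1)}.
\label{size}
\end{equation}
Say that a set $X$ {\it resolves} a graph if, for any distinct $y,y'\notin X$, there is an $(r-1)$-set $S\subseteq X$ such that exactly one of $R(S\cup\{y\})$, $R(S\cup\{y'\})$ holds.

{\bf A random set resolves $G$.} Fix a graph with G3, and choose distinct vertices $x_1,\ldots,x_M$ uniformly at random, one at a time. Fix $y\neq y'$. We bound the probability that $X=\{x_1,\ldots,x_M\}$ avoids $y,y'$ and does not distinguish them.

Since $r-2\geq5$, the first $\lfloor M/2\rfloor$ vertices contain $s=\lfloor T/2\rfloor$ distinct $(r-2)$-sets $\tau_1,\ldots,\tau_s$. Apply G3 to the $2s$ sets $\tau_i\cup\{y\}$, $\tau_i\cup\{y'\}$. Put $\theta=e^{-2\mu}+(1-e^{-\mu})^2$; this number is bounded away from $1$. At most $n(\theta^s+e^{-K})$ vertices $z$ outside these sets satisfy
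$$
R(\tau_i\cup\{y,z\})\Leftrightarrow R(\tau_i\cup\{y',z\})\quad\text{for all }i.
$$
Each of the remaining $\lceil M/2\rceil$ vertices of $X$ must be such a vertex. This has probability $e^{-\Omega(TM)}=o(n^{-2})$. So a.a.s. $X$ resolves the graph.

{\bf Passing to a definable set.} Let $B$ be a uniformly random $m$-bouquet independent of $G$. The union $X$ of its cores is a uniformly random $M$-set, and a.a.s. $B$ has no common edge with $G$. So a.a.s. $X$ resolves the graph obtained from $G\cup B$ by deleting the edges of $B$.

By Lemma~\ref{bouquet}(b), a.a.s. $G$ contains a full $m$-bouquet $B$, over some set $U$, such that $X=X(U)$ resolves $G-E(B)$. The set $U$ is small by Lemma~\ref{relations}(a). Order $X$ arbitrarily to get a frame.

Call a vertex $y$ {\it exceptional} if $y\in X$, or if $G$ has a crown over some set $S\cup\{y\}$, $S\subseteq X$, whose core meets $V(B)$. By G1, there are at most $L^{O(1)}n^{1-1/(2b)}=o(n)$ exceptional vertices. A crown whose core avoids $V(B)$ uses no edge of $B$. So the non-exceptional vertices have distinct first names in $G$. Each exceptional vertex shares its first name with at most one of them. Hence the set $V_0$ of vertices with a unique first name has size $n-o(n)$.

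{\bf All second names differ.} Let $y\neq y'$, and fix distinct $z_1,\ldots,z_{r-2}$ in $V_0\setminus\{y,y'\}$. By G3, there are $\Omega(n)$ vertices $z$ such that $R(z_1,\ldots,z_{r-2},z,y)$ holds and $R(z_1,\ldots,z_{r-2},z,y')$ fails. Choose one of them in $V_0$. Then the tuple $(\nu_1(z_1),\ldots,\nu_1(z_{r-2}),\nu_1(z))$ belongs to $\nu_2(y)$ and not to $\nu_2(y')$. So the frame is separating.

\subsection{Removing the parameters}

As is usual in canonical labelling, we take the least description of the graph. Let $\lambda(y,y')$ say:
\begin{center}
{\it there is a separating frame whose diagram is the least among the diagrams\\ of separating frames, and in which $\nu_2(y)<\nu_2(y')$.}
\end{center}
By Section~\ref{names}, this is expressed by a first order formula that depends only on $\alpha$. We have shown that a.a.s. a separating frame exists. Two separating frames with equal diagrams give an automorphism of $G$ that takes the names in one frame to the names in the other. Since $\min\{p,1-p\}\gg\ln n/n$, a.a.s. $G$ has no nontrivial automorphism~\cite{KSV}. So all separating frames with the least diagram give the same injective map $\nu_2$, and $\lambda$ is a linear order. $\Box$

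\subsection{Corollaries}

The sentence ``$\lambda$ is a linear order'' is a.a.s. true and implies that a finite graph has no nontrivial automorphism. A.~Blass and F.~Harary~\cite{BH} showed that no sentence does this for $G(n,1/2)$. Two more corollaries are given below. The classical isomorphism tests for random graphs (see~\cite{BES,VZ}) start from vertex degrees, which circuits of constant depth and polynomial size cannot compute.

\begin{theorem}
Let $\alpha\in(0,1)$ be rational and $p=\Theta(n^{-\alpha})$.

{\rm(a)} Every graph property decidable in polynomial time a.a.s. agrees on $G(n,p)$ with a sentence of least fixed point logic. The same holds for logarithmic space and deterministic transitive closure logic.

{\rm(b)} There are circuits of constant depth and polynomial size, with two graphs on $[n]$ as the input, such that a.a.s. $G=G(n,p)$ has the following property. For every graph $\Gamma$, the circuit accepts $(G,\Gamma)$ if and only if $G\cong\Gamma$.
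\label{corollaries}
\end{theorem}

{\it Proof.} (a) These logics capture the respective classes on ordered graphs (N.~Immerman, M.~Vardi; see~\cite{EF}). Substitute $\lambda$ for the order.

(b) In each input graph, regard as frames all tuples for which $|X(U)|\leq L$ and $\rho$ defines a linear order on $X(U)$. Circuits of constant depth and polynomial size can count up to $L+1$~\cite{FKPS}. So they can recognize these frames and compute positions. As in Section~\ref{names}, they can then compare names and diagrams, also between the two graphs. Accept if the graphs have separating frames with equal diagrams. An accepted pair is isomorphic. If $G$ has a separating frame, then all its isomorphic copies are accepted. $\Box$

\section{Sentences with many alternations}
\label{S_hierarchy}

We now answer the second question of Section~\ref{previous}.

\begin{theorem}
For every rational $\alpha\in(0,1)$, there is a constant $c$ with the following property. For every $d\geq0$, there is a sentence $\phi$ with $\ch(\phi)\leq d+c$ such that, for every $p=\Theta(n^{-\alpha})$ and every sentence $\psi$ with $\ch(\psi)\leq d$,
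$$
\lim_{n\to\infty}\Prob\left(G(n,p)\models(\phi\Leftrightarrow\psi)\right)=\frac12 .
$$
\label{hierarchy}
\end{theorem}

{\it Proof.} The sentence $\phi$ selects a small set and states the parity of a polylogarithmic number of independent bits attached to it. A deletion of a few random edges will preserve both $\psi$ and the selected set, but will make this parity almost uniform.

Let $j$ be a positive multiple of $b-a$, to be chosen later. We call a crown with $t=4j/(b-a)$ a {\it $j$-crown}; it has $4j$ leaves. The notation $R$, $X(U)$ and the bouquets still refer to $t=7$.

\subsection{Selecting a set}

Let $U$ be small and $X=X(U)$. A $j$-crown is {\it outer} if its leaves lie in $X$ and its core avoids $X\cup U$. Call $U$ {\it rich} if it is small and
\begin{itemize}
\item[R1] distinct outer $j$-crowns have disjoint cores;
\item[R2] every $(4j-1)$-subset of $X$ lies in a $4j$-subset over which there is exactly one outer $j$-crown.
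\end{itemize}

\begin{lemma}
A.a.s. there is a rich set $U$ with $|X(U)|=M$, where $M$ is defined in~(\ref{size}).
\label{rich}
\end{lemma}

{\it Proof.} Let $B$ be a uniformly random $m$-bouquet independent of $G$, and let $X$ be the union of its cores. By Lemmas~\ref{bouquet}(b) and~\ref{relations}(a), it suffices to check R1 and R2 in $G\cup B$ for the $j$-crowns with leaves in $X$ and cores outside $V(B)$. Such crowns use no edge of $B$, so they are crowns of $G$.

Fix $B$. By Lemma~\ref{crown}(b), the expected number of pairs violating R1 is at most $L^{O(1)}n^{-1/b}$. Next, a.a.s. $G$ has no edge inside $V(B)$. By Lemma~\ref{crown}(a), the expected number of $j$-crowns of $G$ with leaves in $X$ and a core lying partly inside and partly outside $V(B)$ is at most $L^{O(1)}n^{-1/b}$. So a.a.s. R1 holds, and all $j$-crowns of $G$ with leaves in $X$ have cores outside $V(B)$.

Now fix $G$ with the property G3 for $j$-crowns, and list $X$ in random order. Fix $4j-1$ positions in the list, and reveal the set $S$ that occupies them. There are $\Omega(n)$ vertices $z$ with exactly one $j$-crown over $S\cup\{z\}$. The rest of $X$ misses all of them with probability $e^{-\Omega(M)}$. There are at most $M^{4j}$ choices of the positions, so R2 holds a.a.s. $\Box$\\

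Consider the $r$-tuples that list a rich set $U$ with the largest possible $|X(U)|$. Let $\sel(\bar u)$ say that $\bar u$ is the first of them in the lexicographic order given by $\lambda$. By Lemma~\ref{relations} and Theorem~\ref{order}, this is a first order condition, and a.a.s. exactly one tuple satisfies it. In R1 and R2, the number $j$ affects the lengths of the blocks of quantifiers, but not the number of alternations. The rest of $\sel$ does not involve $j$. So $\ch(\sel)\leq c_0$, where $c_0$ depends only on $\alpha$.

By Lemma~\ref{rich} and R2, a.a.s. the set $X(U)$ of the selected tuple has at least
\begin{equation}
\frac1{4j}\binom{M}{4j-1}\geq L^{j-1}
\label{many}
\end{equation}
subsets over which there is exactly one outer $j$-crown.

\subsection{Expressing the parity}

Let $\phi$ say:
\begin{center}
{\it for the selected set $U$, the number of $4j$-subsets of $X(U)$\\ over which there is an outer $j$-crown is odd.}
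\end{center}
We express this with $j+O(1)$ alternations by the standard block-by-block evaluation of parity. The expression is correct whenever $\lambda$ is a linear order, $U$ is small and $|X(U)|\geq4$.

Below, $\tau$ and $\tau_i$ range over the $4$-subsets of $X(U)$, and $A$ ranges over families of such subsets. Since $U$ is small, a quantifier over $A$ is a block of quantifiers over vertices. The order $\lambda$ induces an order on the $4$-subsets. So ``$|A|$ is odd'' is first order. It says that there is a family $A'$ containing the last $4$-set such that, for each $\tau$, we have $\tau\in A'$ if and only if exactly one of the following holds: $\tau\in A$; the immediate predecessor of $\tau$ exists and lies in $A'$.

Let $\odd_j(\tau_1,\ldots,\tau_j)$ say that all vertices of $\tau_i$ precede all vertices of $\tau_{i+1}$ for each $i<j$, and that there is an outer $j$-crown over $\tau_1\cup\ldots\cup\tau_j$. For $i<j$, let $\odd_i(\tau_1,\ldots,\tau_i)$ say that $\odd_{i+1}(\tau_1,\ldots,\tau_i,\tau)$ holds for an odd number of sets $\tau$. Each $4j$-set splits into consecutive $4$-sets in exactly one way, so $\odd_0$ is the required parity. We have
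$$
\odd_i\ \Leftrightarrow\ \exists A\ \Big[|A|\text{ is odd}\ \wedge\ \forall\tau\ \big((\tau\notin A\vee\odd_{i+1})\wedge(\tau\in A\vee\neg\odd_{i+1})\big)\Big].
$$
The same formula with ``$|A|$ is even'' expresses $\neg\odd_i$.

Choose $c_1\geq c_0+2$, independent of $j$, so that $\odd_j$ and all the auxiliary formulas lie in $\Sigma_{c_1}\cap\Pi_{c_1}$. Suppose that $\odd_{i+1}$ and its negation have $\Pi_k$ expressions, where $k\geq c_1$. Then $\odd_i$ and its negation have $\Sigma_{k+1}$ expressions. Negating these, we get $\Pi_{k+1}$ expressions as well. By induction, $\phi=\exists\bar u\,(\sel(\bar u)\wedge\odd_0)$ can be written in $\Sigma_{j+c_1}$.

Let $j$ be the least multiple of $b-a$ with $j\geq d+c_0+8$. Then $\ch(\phi)\leq d+c$ for $c=c_0+c_1+b+8$.

\subsection{Deleting edges}

Put $\varepsilon=L^{-(j-2)}$, and couple $G\subseteq G^+$ as in Lemma~\ref{noise}. All the previous statements apply to both graphs.

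The sentence $\psi$ is computed by a circuit of depth at most $d+4$. Since $\varepsilon L^{d+3}\to0$, a.a.s. $\psi$ has the same truth value in $G$ and in $G^+$.

The selected tuple is written with $O(L)$ binary digits. Each digit is a disjunction of the formulas $\sel(\bar u)$ over a fixed set of tuples $\bar u$, so it is computed by a circuit of depth at most $c_0+5$ and polynomial size. Since $\varepsilon L^{c_0+5}\to0$, a.a.s. both graphs select the same set $U$.

For each vertex of $X(U)$ in $G^+$, fix a crown over $U$ that has this vertex in its core. These crowns have $O(L^{1/4})$ edges in total, and a.a.s. none of the edges is deleted. So a.a.s. $X(U)$ is also the same in both graphs. Then the outer $j$-crowns of $G$ are exactly those outer $j$-crowns of $G^+$ that survive the deletion.

Now condition on a graph $G^+$ whose selected set satisfies~(\ref{many}). Let $\xi$ be the number of $4j$-sets over which at least one outer $j$-crown of $G^+$ survives. By R1, the outer $j$-crowns are edge-disjoint. Hence $\xi$ is a sum of independent indicators. A set with exactly one outer $j$-crown is counted with probability $(1-\varepsilon)^{h}$, where $h$ is the number of edges of a $j$-crown. For large $n$, this probability lies between $1/2$ and $1-\varepsilon$. By~(\ref{many}),
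$$
\left|\Exp\left[(-1)^{\xi}\mid G^+\right]\right|\leq(1-2\varepsilon)^{L^{j-1}}\leq e^{-2L}.
$$
So, given $G^+$, the number $\xi$ is odd with probability $1/2+o(1)$. We have shown that a.a.s. $G\models\phi$ if and only if $\xi$ is odd, and $G\models\psi$ if and only if $G^+\models\psi$. Therefore,
$$
\Prob\left(G\models(\phi\Leftrightarrow\psi)\right)=\Prob\left(\xi\text{ is odd}\Leftrightarrow G^+\models\psi\right)+o(1)=\frac12+o(1).\quad\Box
$$

The proof uses only the depth and the size of a circuit for $\psi$. So Theorem~\ref{hierarchy} remains true if $\psi$ may use arbitrary built-in relations on $[n]$. For formulas with free variables, we get a separation at every level.

\begin{theorem}
Let $\alpha\in(0,1)$ and $p=n^{-\alpha}$. If $\alpha$ is rational, then, for every $d\geq0$, some formula with $d+1$ alternations is not a.a.s. equivalent to any formula with at most $d$ alternations. If $\alpha$ is irrational, then every formula is a.a.s. equivalent to a formula with no alternations.
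\label{levels}
\end{theorem}

{\it Proof.} The second claim is a part of Theorem~\ref{irrational}. Suppose that the first claim fails for some $d$. The formulas with $\ch\leq d$ are closed under Boolean operations, and one more quantifier gives a formula with $\ch\leq d+1$. By induction on formulas, every formula is then a.a.s. equivalent to one with $\ch\leq d$. This contradicts Theorem~\ref{hierarchy}. $\Box$

\end{document}
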